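# Limits of extended time-delayed feedback control of steady states in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended time-delayed feedback with delay $\tau$ and memory parameter $R$ is known to stabilize a focus of growth rate $\lambda$ up to $\lambda\tau=2(1+R)/(1-R)$, if $\tau$ is half the intrinsic period. We show that this limit is the first case of a law valid in every dimension $n$. A steady state with Jacobian $\mathbf A$ can be stabilized through one input only if $\tau\,\mathrm{Re}\,\mathrm{tr}\,\mathbf A<n(n+1)(1+R)/(1-R)$. The constant is optimal, and we obtain the optimal bound for each prescribed decay rate as well. Conversely, controllable systems with negative trace can generically be stabilized at arbitrarily long delays, subject to the odd number condition if the gains are real. For the focus, we determine the exact limit at every delay when the feedback phase is free, and we show that a single filter stage removes this limit altogether.

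## I. Introduction

Time delay autosynchronization (TDAS) [1] and its extended version (ETDAS) [2] stabilize a target state with a force that vanishes once the target is reached. It is therefore important to know which states these methods can reach. For real systems the odd number limitation is one obstruction [3,4], and resonance between the delay and an eigenvalue is another [5]. If the delay may be chosen freely, a controllable steady state that passes the odd number test can be stabilized [4]. In an experiment, however, the delay is often prescribed or bounded from below, and quantitative limits appear.

These limits are best understood for a single unstable mode [6–8]. Dahms, Hövel, and Schöll [9] treated ETDAS for a focus with eigenvalue $\lambda+i\omega$. For diagonal coupling and $\omega\tau=\pi$, they found the limit

$$\lambda\tau<2\rho,\qquad \rho=\frac{1+R}{1-R}, \tag{1}$$

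which parallels a result for periodic orbits [8]. Second-order systems have been studied by eigenvalue optimization [10], and a Floquet constraint is known for planar rotating waves [11]. For delay equations of arbitrary order, a real root of maximal multiplicity is known to be the rightmost root [12]. This describes one special family of stable equations, but gives no bound on the others. We are not aware of a sharp counterpart of Eq. (1) in arbitrary dimension.

Here we prove that single-input ETDAS in dimension $n$ requires

$$\tau\,\mathrm{Re}\,\mathrm{tr}\,\mathbf A<n(n+1)\,\rho , \tag{2}$$

whatever the gains, and that the constant cannot be lowered. Equation (2) is the special case of zero decay rate in our main result, Eq. (16). The main new tool is an extremal property of spherical Bessel functions.

Section II sets up the model and shows that the memory parameter acts as an exact rescaling. Section III contains the extremal property, and Sec. IV derives the limit of control from it. Section V treats the focus with a variable feedback phase. Sections VI and VII deal with negative trace and with filtering, and Sec. VIII gives our conclusions.

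## II. Extended time-delayed feedback

We consider the linearization at a fixed point, controlled through one input:

$$\dot{\mathbf x}=\mathbf A\mathbf x-\mathbf bF(t),\qquad F(t)=\mathbf k^T[\mathbf x(t)-\mathbf x(t-\tau)]+RF(t-\tau). \tag{3}$$

Here $\mathbf x,\mathbf b,\mathbf k\in\mathbb C^n$ and $-1<R<1$. We call the system real if $\mathbf A$, $\mathbf b$, and $\mathbf k$ are real. The focus of Ref. [9], with gain $K$ and phase $\varphi$, is the case $n=1$ with $b=1$ and $k=Ke^{i\varphi}$.

The characteristic equation reads

$$p(\Lambda)\,(1-Re^{-\Lambda\tau})+q(\Lambda)\,(1-e^{-\Lambda\tau})=0, \tag{4}$$

where $p=\det(\Lambda-\mathbf A)$ and $q=\mathbf k^T\mathrm{adj}(\Lambda-\mathbf A)\,\mathbf b$. If $(\mathbf A,\mathbf b)$ is controllable, $q$ can be any polynomial of degree less than $n$. Every monic $p$ belongs to some controllable system.

We say that the *decay rate* $\gamma\ge0$ is achieved if $\sup\mathrm{Re}\,\Lambda<-\gamma$ over all roots. Exponential stabilization is the case $\gamma=0$ [13]. For $R\neq0$ a chain of roots approaches the line $\tau\,\mathrm{Re}\,\Lambda=\ln|R|$, so we assume $|R|e^{\gamma\tau}<1$ throughout. Only finitely many roots then lie to the right of $-\gamma-\epsilon$ for small $\epsilon$, and it suffices to exclude roots with $\mathrm{Re}\,\Lambda\ge-\gamma$.

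In the derivations of Secs. II–V we choose the unit of time such that $\tau=2$, unless $\tau$ is displayed. Multiplying Eq. (4) by $e^\Lambda/(1-R)$ gives

$$E(\Lambda):=p(\Lambda)\cosh\Lambda+r(\Lambda)\sinh\Lambda=0,\qquad r=\rho p+\frac{2q}{1-R}. \tag{5}$$

Choosing the gains thus amounts to choosing a polynomial $r$ of degree $n$ with leading coefficient $\rho$.

It is useful to admit all pairs $(p,r)$ of degree $n$ with positive leading coefficients $\alpha$ and $\beta$. We call such a pair *stable* if $E\ne0$ for $\mathrm{Re}\,\Lambda\ge0$. Since $2E=(p+r)e^\Lambda+(p-r)e^{-\Lambda}$ and $|\alpha-\beta|<\alpha+\beta$, we have

$$|E(\Lambda)|\ge \mathrm{const}\,|\Lambda^ne^\Lambda|\qquad(\mathrm{Re}\,\Lambda\ge0,\ |\Lambda|\text{ large}) \tag{6}$$

with a positive constant. The estimate is locally uniform in the lower coefficients, so stability survives small changes of them.

We now separate real and imaginary parts. Define real polynomials by

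$$i^{-n}p(iy)=p_1(y)+ip_2(y),\qquad i^{-n}r(iy)=r_1(y)+ir_2(y). \tag{7}$$

Then $i^{-n}E(iy)=g(y)+if(y)$, where

$$g=p_1\cos y-r_2\sin y,\qquad f=r_1\sin y+p_2\cos y. \tag{8}$$

The half plane $\mathrm{Re}\,\Lambda>0$ corresponds to $\mathrm{Im}\,y<0$.

We use the classical Hermite–Biehler criterion [14] in the following form. *The pair is stable if and only if $f$ and $g$ have no common real zero and*

$$\mathrm{Im}\big[f(y)\overline{g(y)}\big]<0\quad\text{for }\mathrm{Im}\,y<0. \tag{9}$$

Sufficiency follows from $|g+if|^2-|g-if|^2=-4\,\mathrm{Im}(f\bar g)$. Conversely, for a stable pair the quotient $(g-if)/(g+if)$ is analytic for $\mathrm{Im}\,y\le0$ and bounded there by Eq. (6). It has modulus one on the real axis and tends to $(\alpha-\beta)/(\alpha+\beta)$ as $y\to-i\infty$. By the Phragmén–Lindelöf principle its modulus is less than one below the axis, which is Eq. (9).

For a stable pair, $f$ and $g$ therefore have only real zeros. Moreover,

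$$f'g-fg'>0\quad\text{for real }y. \tag{10}$$

Indeed, $f/g$ and $-g/f$ are real on the axis and have negative imaginary part below it. This forces a positive derivative at every real point where they are finite.

The criterion is unchanged if $f$ and $g$ are multiplied by positive constants. Hence $(p,r)$ is stable exactly when the monic pair defined by

$$(p_1,p_2,r_1,r_2)\to(p_1/\alpha,\ p_2/\beta,\ r_1/\beta,\ r_2/\alpha) \tag{11}$$

is stable. Taking $\alpha=1$ and $\beta=\rho$ identifies the role of the memory. *For controllable systems, ETDAS can stabilize the characteristic polynomial $p$ if and only if TDAS with the same delay can stabilize*

$$p_R(\Lambda)=\frac{\det(\Lambda-\mathbf A)+R\det(\Lambda+\mathbf A^\dagger)}{1+R}. \tag{12}$$

Here we used $i^{-n}\det(iy+\mathbf A^\dagger)=p_1-ip_2$. The correspondence maps real systems to real systems.

## III. Real zeros

Stability forces the functions in Eq. (8) to have only real zeros. We now show that this alone restricts their coefficients.

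Let $h$ be a complex polynomial of degree $n$ with zeros $\zeta_j$, and let $h^*(y)=\overline{h(\bar y)}$. Define

$$f_h=\frac{he^{iy}-h^*e^{-iy}}{2i},\qquad D(h)=-\sum_j\mathrm{Im}\,\zeta_j. \tag{13}$$

If $h=h_0(y^n+h_1y^{n-1}+\dots)$, then $D(h)=\mathrm{Im}\,h_1$. We claim that

$$D(h)\le\frac{n(n+1)}2\quad\text{whenever }f_h\text{ has only real zeros.} \tag{14}$$

We need an observation that goes back to Laguerre [14]. The function $f_h$ is real on the real axis, has exponential type, and has infinitely many real zeros $y_j$. If it has no others, the Hadamard product gives

$$\mathrm{Im}\,\frac{f_h'}{f_h}=\sum_j\mathrm{Im}\,\frac1{y-y_j}.$$

This is positive below the real axis and negative above it. Hence $f_h'+cf_h$ has only real zeros for each real $c$.

We prove Eq. (14) by induction on $n$. The case $n=0$ is trivial. For $n\ge1$ we distinguish three cases. In the last two, $h$ has no real zero, and we use the phase velocity $v(y)=1+\mathrm{Im}[h'(y)/h(y)]$ on the real axis.

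*(i) $h$ has a real zero $a$.* The polynomial $h/(y-a)$ has the same value of $D$, and the associated function $f_h/(y-a)$ has only real zeros. By induction, $D(h)\le n(n-1)/2$.

*(ii) $v(a)=0$ for some real $a$.* Then $c=-i-h'(a)/h(a)$ is real. The polynomial

$$\tilde h=h'+(c+i)h$$

has degree $n$ and vanishes at $a$. The function $f_{\tilde h}=f_h'+cf_h$ has only real zeros, so case (i) applies to $\tilde h$. Comparing coefficients gives

$$D(\tilde h)=D(h)+\mathrm{Im}\,\frac{n}{c+i}=D(h)-\frac n{1+c^2}.$$

Therefore $D(h)\le n(n-1)/2+n$, as claimed.

*(iii) $v$ has no real zero.* Since $v\to1$ at infinity, $v$ has a positive lower bound. The function $\Theta=he^{2iy}/h^*$ has modulus one on the real axis. The derivative of $\ln|\Theta|$ with respect to $\mathrm{Im}\,y$ equals $-2v$ there, and it is uniformly continuous in a thin strip about the axis. Hence $|\Theta|<1$ on the line $\mathrm{Im}\,y=\epsilon$ for all small $\epsilon>0$. The same inequality holds for $\mathrm{Im}\,y\ge\epsilon$ and large $|y|$.

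By Rouché's theorem, $h^*$ has as many zeros in $\mathrm{Im}\,y>\epsilon$ as $f_h$, that is, none. All zeros of $h$ thus lie in the upper half plane, and $D(h)<0$. This completes the induction.

The bound is attained by $y^{n+1}j_n(y)$, where $j_n$ is the spherical Bessel function. This entire function has only real zeros, and it has the form [15]

$$[y^n+\dots]\sin(y-n\pi/2)+\left[\tfrac{n(n+1)}2y^{n-1}+\dots\right]\cos(y-n\pi/2),$$

with real polynomials in the brackets. For even $n$ we multiply it by $(-1)^{n/2}$, and for odd $n$ we replace $y$ by $y+n\pi/2$. The result is a function $u$ with only real zeros such that

$$\begin{aligned}
u&=[y^n+\dots]\sin y+\left[\tfrac{n(n+1)}2y^{n-1}+\dots\right]\cos y,\\
u'&=[y^n+\dots]\cos y-\left[\tfrac{n(n-1)}2y^{n-1}+\dots\right]\sin y.
\end{aligned} \tag{15}$$

For even $n$, the function $u$ is odd.

## IV. Limit of control

We can now state the main result. *If the system (3) achieves the decay rate $\gamma$, then*

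$$\boxed{\;\frac{\tau}{n}\,\mathrm{Re}\,\mathrm{tr}\,\mathbf A+\gamma\tau<n\,\frac{1+R}{1-R}+\frac{\left|e^{-\gamma\tau}+Re^{\gamma\tau}\right|}{1-R}.\;} \tag{16}$$

*For all $n$, $R$, and $\gamma\geq 0$ with $|R|e^{\gamma\tau}<1$, the right-hand side is the supremum of the left-hand side over the systems that achieve this rate. For even $n$ this remains true among real systems, provided $R\ge0$ or $\gamma=0$.*

We begin with three inequalities for an arbitrary stable pair. Let $\sigma(p)$ denote the sum of the real parts of the zeros of $p$, and set

$$X=\frac\alpha\beta\,\sigma(p),\qquad Y=\frac\beta\alpha\,\sigma(r). \tag{17}$$

We show that

$$X\le\frac{n(n+1)}2,\qquad Y\le\frac{n(n+1)}2,\qquad X+Y<n^2. \tag{18}$$

By Eq. (7), the coefficient of $y^{n-1}$ is $\alpha\sigma(p)$ in $p_2$ and $\beta\sigma(r)$ in $r_2$. Thus $f=f_h$ with $h=r_1+ip_2$ and $D(h)=X$. Likewise, $g=f_h$ with $h=i(p_1+ir_2)$ and $D(h)=Y$. Equation (14) gives the first two inequalities.

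For the third we use repeated differentiation, a known device for delay equations [16]. The rescaling (11) leaves $X$ and $Y$ unchanged, so we may assume $\alpha=\beta=1$. Then

$$E=Pe^\Lambda+Qe^{-\Lambda},$$

where $P$ is monic, $\sigma(P)=(X+Y)/2$, and $\deg Q<n$.

The function $E'/E$ is analytic and bounded for $\mathrm{Re}\,\Lambda\ge0$. On the imaginary axis its real part is $(f'g-fg')/(f^2+g^2)$, which is positive by Eq. (10). Hence $\mathrm{Re}(E'/E)\ge0$ in the whole half plane, and

$$\tfrac12(E+E')=(P+\tfrac12P')\,e^\Lambda+\tfrac12Q'e^{-\Lambda}$$

is again stable and of the same form. Each such step lowers $\sigma(P)$ by $n/2$. After $n$ steps $Q$ has disappeared, and the remaining polynomial has all its zeros in the open left half plane. Therefore $\sigma(P)-n^2/2<0$, which completes Eq. (18).

Next we introduce the decay rate. Let $(p,r)$ be the pair of Eq. (5), and write $C=\cosh\gamma$ and $S=\sinh\gamma$. Then $E(\Lambda-\gamma)=\hat p\cosh\Lambda+\hat r\sinh\Lambda$, where

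$$p(\Lambda-\gamma)=C\hat p(\Lambda)+S\hat r(\Lambda),\qquad r(\Lambda-\gamma)=S\hat p(\Lambda)+C\hat r(\Lambda). \tag{19}$$

The leading coefficients of $\hat p$ and $\hat r$ are

$$\alpha=\frac{e^{-\gamma}-Re^\gamma}{1-R}>0,\qquad\beta=\frac{e^{-\gamma}+Re^\gamma}{1-R}>0.$$

The rate $\gamma$ is achieved exactly when $(\hat p,\hat r)$ is stable. Let $X$ and $Y$ refer to this pair. Comparing the coefficients of $\Lambda^{n-1}$ in the first relation of Eq. (19) yields

$$\mathrm{Re}\,\mathrm{tr}\,\mathbf A+n\gamma=C\beta X+S\alpha Y. \tag{20}$$

Both weights are nonnegative, and

$$C\beta+S\alpha=\rho,\qquad d:=C\beta-S\alpha=\frac{e^{-2\gamma}+Re^{2\gamma}}{1-R}.$$

By Eq. (18), the right-hand side of Eq. (20) is at most

$$\min(C\beta,S\alpha)\,n^2+|d|\,\frac{n(n+1)}2=\frac{n^2\rho+n|d|}2.$$

Equality is impossible, because stability would survive a small increase of the trace. Restoring $\tau$ gives Eq. (16).

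To prove sharpness, suppose first that $d\ge0$. Define $(\hat p,\hat r)$ through Eqs. (7) and (8) by

$$f=\beta u,\qquad g=\alpha u'.$$

By Eq. (15), the leading coefficients are $\alpha$ and $\beta$, and we have $X=n(n+1)/2$ and $Y=n(n-1)/2$. Below the real axis $\mathrm{Im}(u'/u)>0$, so $g+if=u\,(\alpha u'/u+i\beta)$ has no zeros there.

If $d<0$, we take $f(y)=\beta u'(y-\pi/2)$ and $g(y)=-\alpha u(y-\pi/2)$ instead. This interchanges the values of $X$ and $Y$. There are again no zeros below the axis, because $\mathrm{Re}(\alpha-i\beta u'/u)>0$ there.

In both cases Eq. (19) defines a pair $(p,r)$ with leading coefficients $1$ and $\rho$, hence a controlled system. Its roots satisfy $\mathrm{Re}\,\Lambda\le-\gamma$, and it turns Eq. (16) into an equality. Carrying out the construction for some $\gamma'>\gamma$ gives a system that achieves the rate $\gamma$. Letting $\gamma'\to\gamma$ proves the statement about the supremum.

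For even $n$ and $d\geq0$, the function $f$ is odd and $g$ is even, so $p$ and $r$ are real. The condition $d>0$ holds if $R\ge0$ or if $\gamma'$ is small. This proves the statement about real systems.

As an illustration, the planar extremal system at $\gamma=0$ is

$$E=(\Lambda^2-3\rho\Lambda)\cosh\Lambda+(\rho\Lambda^2-\Lambda+3\rho)\sinh\Lambda.$$

It has $\tau\,\mathrm{tr}\,\mathbf A=6\rho$ and a fourfold root at the origin. For $R=0$, the extremal systems have a root of the maximal multiplicity $2n$ and are, up to a frequency shift, those of Ref. [12]. Equation (16) shows that no stable system exceeds their trace.

For $n=1$ and $R\ge0$, the function $u=(y+\pi/2)\sin y+\cos y$ leads to a real gain and $|\omega|\tau=\pi$, the setting of Eq. (1). There Eq. (16) gives the sharp limit

$$(\lambda+\gamma)\tau<\frac{1+R+e^{-\gamma\tau}+Re^{\gamma\tau}}{1-R}. \tag{21}$$

The right-hand side increases with $R$ on $0\le R<e^{-\gamma\tau}$. Reference [9] observed that memory tends to weaken the stability. Equation (21) shows that, if the gain is retuned, memory enlarges the range of $\lambda$ at each prescribed decay rate.

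## V. Phase dependent coupling

For the focus, the stability criterion can be evaluated at every delay. Let $\lambda>0$, and let $\vartheta$ be the unique real solution of $\omega\tau=\vartheta-\sin\vartheta$. *Some choice of gain and phase stabilizes the focus if and only if*

$$\lambda\tau<\frac{1+R}{1-R}\,(1-\cos\vartheta). \tag{22}$$

The boundary in the $(\omega\tau,\lambda\tau)$ plane is a cycloid stretched by the factor $\rho$. Equation (1) describes the tops of its arches, and its cusps lie at the resonances $\omega\tau\in2\pi\mathbb Z$.

Equation (12) replaces $\lambda$ by $\lambda/\rho$, so it suffices to treat $R=0$. The stability region of the resulting scalar equation is known [17], but a direct derivation of Eq. (22) is short.

Suppose that the focus is stabilized. With $\tau=2$, Eq. (8) becomes $f=U\sin y$ and $g=V\sin y$, where

$$U=y-c_1+\lambda\cot y,\qquad V=(y-\omega)\cot y-c_2.$$

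The real constants $c_1$ and $c_2$ encode the gain. Equation (10) gives $U'V-UV'>0$ for real $y\notin\pi\mathbb Z$.

On the boundary of the square $|\mathrm{Re}\,y|,|\mathrm{Im}\,y|\le(N+\frac12)\pi$ we have $|\cot y|\le2$. For a large integer $N$, Rouché's theorem shows that $f$ has $2N+2$ zeros inside, as does $y\sin y$. These zeros are real and simple. None is a multiple of $\pi$, and none satisfies $N\pi\le|y|\le(N+\frac12)\pi$.

One of the $2N$ intervals $(m\pi,(m+1)\pi)$ with $-N\le m<N$ therefore contains more than one zero. Since $U$ runs from $+\infty$ to $-\infty$ across it, the interval contains at least three. At the first three, $U'$ has the signs $-,+,-$, and so does $V$.

Hence $V$ has a positive maximum at some intermediate point $y_0$. There $V'=0$, which implies $U'>0$. These two conditions read

$$\omega=y_0-\sin y_0\cos y_0,\qquad\lambda<\sin^2y_0.$$

With $\vartheta=2y_0$, this is Eq. (22) for $R=0$.

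For the converse, suppose that

$$(\lambda+i\omega)\tau=s+1-e^s \tag{23}$$

for some complex $s$, and choose $k\tau=-e^s$. With $\xi=\Lambda\tau-s$, the characteristic equation becomes

$$0=\xi-1+e^{-\xi}=\xi\int_0^1(1-e^{-\xi t})\,dt.$$

The integrand has positive real part for $\mathrm{Re}\,\xi>0$ and $t>0$. The focus is therefore stabilized if $\mathrm{Re}\,s<0$.

For each value of $\mathrm{Re}\,s\le0$, the imaginary part of Eq. (23) determines $\mathrm{Im}\,s$ uniquely and continuously. As $\mathrm{Re}\,s$ decreases from $0$ to $-\infty$, the real part of $s+1-e^s$ passes continuously from $1-\cos\vartheta$ to $-\infty$. Every $\lambda$ allowed by Eq. (22) is thus reached with $\mathrm{Re}\,s<0$.

## VI. Long time delays

Equation (2) bounds the delay only if the trace has positive real part. We now show that this reflects an actual change of behavior. We return to general $\tau$, keep the definition (7) of $p_2$, and write $y_m=2\pi m/\tau$.

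*Let $(\mathbf A,\mathbf b)$ be controllable, with $T=\mathrm{Re}\,\mathrm{tr}\,\mathbf A<0$, and let $R\in(-1,1)$ be arbitrary.*

*(a) If $p_2(y_m)\ne0$ for all integers $m$, a stabilizing gain exists.*

*(b) If $\mathbf A$ and $\mathbf b$ are real, $\det(-\mathbf A)>0$, and $p_2(y_m)\neq0$ for all $m\ne0$, a real stabilizing gain exists.*

The proof adapts the classical high-gain stabilization of minimum-phase systems. Factor $p_2=T\chi_0\chi_+$, where the monic polynomial $\chi_0$ contains all real zeros. Then $\chi_+$ is monic, positive on the real axis, and of even degree $2j$.

Put $y_*=\pi/\tau$ in case (a) and $y_*=0$ in case (b). Let $\eta_1,\dots,\eta_{n-1}$ be the zeros of $(y-y_*)^{2j}\chi_0(y)$, and define

$$q_\epsilon(\Lambda)=\prod_l(\Lambda-i\eta_l+\epsilon),\qquad Z_\epsilon=\frac p{q_\epsilon}.$$

At the points $y_m$, with $m\ne0$ in case (b), we have

$$\mathrm{Re}\,Z_0(iy_m)=-T\,\frac{\chi_+(y_m)}{(y_m-y_*)^{2j}},$$

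which has a positive lower bound.

The rational function $Z_\epsilon-\Lambda$ is bounded at infinity, and its coefficients are continuous in $\epsilon$. The points $iy_m$ under consideration keep a positive distance from its poles. A positive lower bound therefore persists for small $\epsilon>0$.

In case (b), $p_2$ is even or odd, so $q_\epsilon$ is real and $Z_\epsilon(0)=p(0)/q_\epsilon(0)>0$. In both cases we can thus fix $\epsilon>0$ such that $Z=Z_\epsilon$ satisfies

$$\inf_{m\in\mathbb Z}\mathrm{Re}\,Z(iy_m)>0. \tag{24}$$

Now take $q=Kq_\epsilon$ with $K>0$. A root with $\mathrm{Re}\,\Lambda\ge0$ obeys $Z(\Lambda)=-KG$, where $G=(1-w)/(1-Rw)$ and $w=e^{-\Lambda\tau}$. The identity

$$\frac1G=\frac{1+R}2+\frac{1-R}2\,\frac{1+w}{1-w}$$

shows that $\mathrm{Re}\,G\ge\frac12(1+R)|G|^2$ for $|w|\le1$.

In the closed right half plane, $Z-\Lambda$ is uniformly continuous and bounded by some $M$ independent of $K$. At a root we therefore have

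$$-M\le\mathrm{Re}\,Z(\Lambda)\le-\tfrac12K(1+R)|G|^2\le0.$$

This gives $|1-w|\le2|G|=O(K^{-1/2})$, so $\Lambda$ lies within $O(K^{-1/2})$ of some $iy_m$. For large $K$, Eq. (24) and uniform continuity then imply $\mathrm{Re}\,Z(\Lambda)>0$. This is a contradiction, and both statements follow.

In case (b) the excluded delays form finitely many arithmetic progressions, and $\det(-\mathbf A)>0$ is the necessary odd number condition [3,4]. Together with Eq. (2), we obtain a dichotomy. *A real controllable system with $\det(-\mathbf A)>0$ and nonzero trace can be stabilized at arbitrarily long delays if and only if its trace is negative.*

## VII. Bandpass filtering

A filter adds a damped mode and thereby lowers the trace. We use the Lorentzian filter of Ref. [9], with half width $\Gamma>0$ and center $\omega_0$:

$$\dot z=(\lambda+i\omega)z-F,\qquad\dot z_f=\Gamma(z-z_f)+i\omega_0z_f.$$

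In Ref. [9] only the filtered signal $z_f$ enters the force. We retain the direct signal as well:

$$F(t)=k_1[z(t)-z(t-\tau)]+k_2[z_f(t)-z_f(t-\tau)]+RF(t-\tau).$$

The force remains noninvasive and uses a single delay.

This is a controllable system of the form (3) with $n=2$, and

$$\mathrm{Re}\,\mathrm{tr}\,\mathbf A=\lambda-\Gamma,\qquad p_2(y)=\lambda(y-\omega_0)-\Gamma(y-\omega).$$

Statement (a) of Sec. VI shows that stabilizing gains exist whenever

$$\Gamma>\lambda\qquad\text{and}\qquad\frac{\Gamma\omega-\lambda\omega_0}{\Gamma-\lambda}\notin\frac{2\pi}\tau\,\mathbb Z. \tag{25}$$

For $\lambda>0$, the second condition excludes only an arithmetic progression of center frequencies. Hence *every unstable focus can be stabilized at every delay*. This includes the case $R=0$ and the resonant delays at which Eq. (22) rules out unfiltered control.

The required width is nearly optimal. Equation (2) shows that every successful choice of $\omega_0$, $k_1$, and $k_2$ must satisfy

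$$\Gamma>\lambda-\frac6\tau\,\frac{1+R}{1-R}. \tag{26}$$

For long delays, the smallest admissible width therefore tends to $\lambda$.

## VIII. Conclusion

We have derived a sharp relation between dimension, trace, delay, memory, and decay rate for single-input ETDAS, Eq. (16). It contains the known limit for a focus as the case $n=1$, $\gamma=0$. The memory parameter is equivalent to a rescaling of the characteristic polynomial. The sign of the trace decides whether long delays are possible, which is why one filter stage can remove the limit for the focus.

For $n\ge2$, Eq. (16) is optimal as a bound on the trace, but it is not a sufficient condition for an individual system. For real systems of odd dimension it remains valid, but we have not determined the best constant. Gain matrices of higher rank and the delays excluded in Sec. VI are also left open. The constructions of Secs. VI and VII use large gains and neglect control loop latency, which will restrict them in an experiment.
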